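# Koszul duality for strands algebras over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lift the strands algebras of bordered Floer homology, and the identity DD bimodule, to ℤ in every genus. We give an explicit rank-one two-sided inverse of this bimodule. The construction applies to arbitrary partitions of points on intervals, and we determine exactly when the bimodule is invertible. We also show that, outside characteristic 2, the duality must in general exchange two different sign refinements.

## 1. Introduction

### Previous results

For a pointed matched circle, Lipshitz, Ozsváth and Thurston used holomorphic curves to prove that the identity DD bimodule is quasi-invertible over 𝔽₂ [LOT15]. They computed it as a sum over chords and deduced Koszul self-duality of the strands algebra [LOT11, LOT14]. Zhan [Z1] gave a combinatorial proof of invertibility by constructing an explicit rank-one bimodule. In [Z2] he showed combinatorially that this bimodule is the inverse. Zarev's theory [Za] covers non-degenerate arc diagrams, also over 𝔽₂.

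Outside characteristic 2, explicit results are known in special cases:

- Dyckerhoff, Jasso and Lekili [DJL] treat the disk over any commutative ring, including the duality between k and n−k strands.
- There are integral algebras for punctured spheres [LP, OS].
- Knowles and Petkova [KP] construct the torus algebra and its modules over ℤ.

Shende and Zhou [SZ] prove a gluing theorem for Fukaya categories of symmetric powers with integer coefficients. I know of no earlier integral strands algebra with a dualizing bimodule in arbitrary genus.

### Definitions

All gradings are by ℤ/2, and the Koszul sign rule applies. Morphisms compose from left to right.

A *diagram* Z is a finite union of disjoint oriented intervals with finitely many interior marked points, partitioned into nonempty *blocks* 1,…,n. Write p<q if q lies above p on the same interval. Write −Z for the orientation reversal. A *segment* joins two consecutive marked points.

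An *arc diagram* is a diagram whose blocks all have size two. A pointed matched circle, cut at its basepoint, is an example.

The mod 2 strands algebra $A_2(Z,k)$ has a basis of families of k upward strands, which start in distinct blocks and end in distinct blocks. A strand is either *moving*, from p to some q>p, or *resting* at a block. A resting strand stands for the sum of the horizontal strands at the points of that block. The product concatenates and the differential resolves a crossing, with double crossings set to zero. The idempotents $\iota_I$ correspond to k-element sets I of blocks.

A *lift* of $A_2(Z,k)$ to a commutative ring 𝕜 is a dg 𝕜-algebra with the same basis and idempotents. The basis must be homogeneous. Each structure constant must be a unit if it was 1, and zero if it was 0.

Let A and B be lifts of $A_2(Z,k)$ and $A_2(-Z,n-k)$. Consider a chord ξ=[p,q] with p in a block u∈I and q in a block v∉I, and put J=I−u+v. It determines basis elements $a_{I,\xi}:I\to J$ of A and $b_{I,\xi}:I^c\to J^c$ of B, each with one moving strand along ξ. A *lift of the identity DD bimodule* consists of parities $\epsilon_I$ and elements

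$$\Omega_{IJ}=\sum_\xi\lambda_{I,\xi}\,a_{I,\xi}\otimes b_{I,\xi},\qquad \lambda_{I,\xi}\in\Bbbk^\times,$$

of parity $1+\epsilon_I+\epsilon_J$, such that

$$(-1)^{\epsilon_I}d\Omega_{IJ}+\sum_L\Omega_{IL}\Omega_{LJ}=0.\tag{1}$$

Equivalently, it is the left dg A⊗B-module

$$P=\bigoplus_I(A\iota_I\otimes B\iota_{I^c})x_I,\qquad |x_I|=\epsilon_I,\qquad dx_I=-(-1)^{\epsilon_I}\sum_J\Omega_{IJ}x_J.$$

Over 𝔽₂ this is the usual formula for $\widehat{CFDD}(\mathbb I)$.

A *jump cycle* is a nonempty cyclic sequence of segments in which the upper end of each segment and the lower end of the next are distinct points of one block. An arc diagram has a jump cycle exactly when oriented surgery on its pairs produces a circle, that is, when it is degenerate. Pointed matched circles have no jump cycles.

### New results

**Theorem 1.** For every diagram Z and 0≤k≤n there is an explicit lift A(Z,k) to ℤ. For A=A(Z,k) and B=A(−Z,n−k) there is an explicit lift P of the identity DD bimodule. For any such k and any nonzero commutative ring 𝕜, the following are equivalent.

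1. Z has no jump cycle.
2. There is a rank-one right $A_\infty$-bimodule N over A and B, defined over ℤ, with isomorphisms of type DA bimodules $N\boxtimes_BP\cong\mathbb I_A$ and $N\boxtimes_AP\cong\mathbb I_B$.
3. After extending scalars to 𝕜, the functor $-\otimes_BP$ is an equivalence from the derived category of right B-modules to that of left A-modules.

When these hold, N is given by formula (7), and the Koszul dual of A is $B^{op}$.

For pointed matched circles, reduction mod 2 recovers the invertibility theorems of [Z1, Z2].

The proof computes the homology of the *Koszul complex* $K=\mathrm{Hom}_A(P,A)$ for every diagram. This complex splits as $\bigoplus_m K_m$, where m records the total multiplicity of the strands on each segment.

Suppose m≤1 everywhere. Call a marked point *initial*, *terminal* or *through* if the multiplicities just below and above it are (0,1), (1,0) or (1,1), respectively. If a block v has s initial, e terminal and t through points, define $h_v$ by this table.

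| (s,e) | (1,0) | (1,1) | (0,0) | (1,2) | (0,1) | other |
|---|---|---|---|---|---|---|
| $h_v$ | 1 | 1 | $\lvert t-1\rvert$ | 2 | 2 max(t−1,0) | 0 |

Let $h(m)=\prod_vh_v$, and let δ(m) be the number of blocks with (s,e)=(1,0).

**Theorem 2.** The complex $K_m$ is contractible if m≥2 somewhere or if h(m)=0. Otherwise $H(K_m)$ is free abelian of rank

$$h(m)\binom{n-2\delta(m)}{k-\delta(m)}.$$

For an arc diagram whose surgery produces c circles, H(K) is free of rank $2^c\binom nk$.

Over 𝔽₂ we have $A_2(-Z,k)=A_2(Z,k)^{op}$, which makes the duality a self-duality. Over ℤ, the algebra $A(-Z,k)^{op}$ is a second lift of $A_2(Z,k)$. No choice of signs or parities avoids the need for two lifts.

**Theorem 3.** Let Z be the split pointed matched circle of genus g≥2, and suppose 2≠0 in 𝕜. There is no lift Λ of $A_2(Z,g)$ to 𝕜 for which the identity DD bimodule lifts to $\Lambda\otimes\Lambda^{op}$.

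These results are algebraic. We do not compare our signs with orientations of moduli spaces.

Several ingredients come from earlier work. Gallais [G] used the spin extension of the symmetric group for signs in grid homology, and Khovanov [Kh] introduced the odd nilCoxeter dg algebra. The use of K and homological perturbation follows [LOT14, Z1]. The cancellation in §4.2 adapts that of [LOT15, Z1]. The block-by-block analysis in §4.3 is inspired by the computations of the homology of strands algebras in [LOT15, M].

## 2. The integral algebra

### Spin permutations

In the real Clifford algebra with generators $\gamma_1,\dots,\gamma_k$ and $\gamma_i^2=1$, put $\langle ij\rangle=(\gamma_i-\gamma_j)/\sqrt2$ for i≠j. These elements and −1 generate a double cover $G_k$ of $S_k$. Write $i^g$ for the right action on labels, and |g| for the parity of the underlying permutation.

Let $\Gamma_k$ be the group ring $\mathbb Z[G_k]$ with the central element −1 identified with the integer −1. It is free abelian of rank k!. Conjugation by a unit vector is minus the corresponding reflection, so

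$$\langle ji\rangle=-\langle ij\rangle,\qquad\langle ij\rangle^2=1,\qquad \langle ij\rangle g=(-1)^{|g|}g\langle i^gj^g\rangle.\tag{2}$$

In particular, for distinct i,j,l,

$$\langle ij\rangle\langle jl\rangle=-\langle jl\rangle\langle il\rangle,\qquad \langle jl\rangle\langle ij\rangle=-\langle ij\rangle\langle il\rangle.\tag{3}$$

### Ignoring the blocks

Consider the category whose objects are k-tuples x of distinct marked points. The morphisms x→y are the span in $\Gamma_k$ of those g with $x_i\le y_{i^g}$ for all i. Composition is multiplication.

A *crossing* of g is a pair (i,j) with $x_i<x_j$ and $y_{i^g}>y_{j^g}$. Define

$$\partial g=\sum_{\text{crossings }(i,j)}\langle ij\rangle g.\tag{4}$$

Each term is again a morphism x→y.

**Lemma 4.** The map ∂ is an odd derivation, and ∂²=0.

*Proof.* Put $\Theta_x=\sum_{x_i<x_j}\langle ij\rangle$. By (2), the following holds in $\Gamma_k$:

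$$2\,\partial g=\Theta_xg-(-1)^{|g|}g\Theta_y.$$

As $\Gamma_k$ is torsion-free, this gives the Leibniz rule. It also gives $4\partial^2g=\Theta_x^2g-g\Theta_y^2$.

Expand $\Theta_x^2$. Each square is 1, and products of disjoint pairs cancel. For a triple $x_i<x_j<x_l$, four of the six cross terms cancel by (3). The other two sum to $-(\tau_{ijl}+\tau_{lji})$, where $\tau_{ijl}=\langle ij\rangle\langle jl\rangle$. By (3), τ is invariant under cyclic permutation of its indices, so this sum is symmetric in i,j,l.

Thus $\Theta_x^2$ depends only on which labels share an interval. Now (2) gives $\Theta_x^2g=g\Theta_y^2$. ∎

The number of crossings is subadditive under composition. Resolving (i,j) lowers it by 1+2r, where r counts the *blocking* strands l, those with

$$x_i<x_l<x_j,\qquad y_{j^g}<y_{l^g}<y_{i^g}.$$

Pass to the associated graded category for the filtration by crossing number. A product now vanishes if it has a double crossing. The induced differential d consists of the terms of (4) with no blocking strand. By Lemma 4, this is a dg category.

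### Imposing the blocks

Now take as objects the k-tuples of distinct blocks. Given a diagram g as above between points of two such tuples, *smear* it: sum over all ways of moving each horizontal strand within its block, keeping the element $g\in G_k$ fixed.

Smeared diagrams are closed under products. At each intermediate block there are three cases:

- Two moving strands must meet at the same point.
- A single moving strand forces the position of the horizontal one.
- Two horizontal strands give a freely placed horizontal strand.

A strand of the last kind cannot be crossed twice, so its position does not affect whether the product vanishes.

Their span is also closed under d. Indeed, a horizontal strand never blocks, and a resolution never creates a horizontal strand.

We obtain a dg category 𝒜(Z,k). Any two orderings of a set of blocks are related by a closed homogeneous isomorphism with all strands resting. Define A(Z,k) to be the sum of the morphism spaces between increasing tuples. Choosing one of the two lifts of each permutation gives a basis with structure constants 0 and ±1. Hence A(Z,k) is a lift of $A_2(Z,k)$.

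## 3. The integral DD bimodule

Work in 𝒜(Z⊔−Z,n). Call Z *blue* and −Z *red*. Let $(I,I^c)$ be the object listing the blue blocks in I and then the red blocks in $I^c$, each in increasing order. By (2), the morphisms among these objects form the graded tensor product A⊗B.

Write $d=d_{\rm blue}+d_{\rm red}$ according to the colour of the resolved crossing. Before smearing, the two crossing numbers are separate gradings. So $d'=d_{\rm blue}-d_{\rm red}$ is also a differential satisfying the Leibniz rule. In d′, a resolved crossing of either colour contributes ⟨ij⟩, where i labels the strand that starts lower *in the orientation of Z*.

Let $X_I$ be the object whose v-th entry is block v, coloured blue if v∈I and red otherwise. For a chord [p,q] from a block u∈I to a block v∉I, define

$$\omega_{pq}:X_I\to X_{I-u+v}.$$

It has a blue strand p→q, a red strand q→p, all other strands resting, and group element ⟨uv⟩. Let ω be the sum of these odd elements over all I and all such chords.

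**Lemma 5.** $d'\omega+\omega^2=0$.

*Proof.* Consider a product $\omega_{pq}\omega_{rs}$. After the first factor, the block of p is red and that of q is blue. So the only possible coincidences of blocks are r with q, and s with p. A nonzero product then requires r=q, or s=p, respectively. These equalities cannot both hold. Two configurations remain.

*Squares: four distinct blocks.* Suppose the chords interleave, say p<r<q<s. Then $\omega_{pq}\omega_{rs}$ has a blue double crossing and $\omega_{rs}\omega_{pq}$ has a red one, so both vanish. If the chords are nested or disjoint, both products are nonzero and have the same diagram. They cancel by (2).

*Triangles: points p<q<r in distinct blocks u,v,w,* with u initially blue and w initially red. Each triangle gives one term of $d'\omega_{pr}$, by resolving the crossing with the resting strand placed at q. Every term of d′ω arises this way.

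- If v is red, that term has group element ⟨vw⟩⟨uw⟩. The product $\omega_{pq}\omega_{qr}$ has the same diagram and group element ⟨uv⟩⟨vw⟩.
- If v is blue, that term has group element ⟨uv⟩⟨uw⟩. The product $\omega_{qr}\omega_{pq}$ has the same diagram and group element ⟨vw⟩⟨uv⟩.

Both pairs cancel by (3). ∎

Choose reordering isomorphisms $g_I:(I,I^c)\to X_I$, and put $\epsilon_I=|g_I|$. The elements $g_I\omega g_J^{-1}$ satisfy (1) for the differential d′. The algebra automorphism $a\otimes b\mapsto(-1)^{|b|}a\otimes b$ intertwines d′ and d. Applying it gives the required elements $\Omega_{IJ}$, and hence P.

The proof also shows that each basis element occurring in (1) comes from exactly one square or triangle. We use this in §6.

## 4. The Koszul complex

### 4.1 Generators and differential

The complex $K=\mathrm{Hom}_A(P,A)$ is a right dg module over A⊗B. It has a basis of maps [b,a], where b is a basis element of B ending at $I^c$ and a is a basis element of A starting at I. The map [b,a] sends $bx_I$ to a and kills the other such A-module generators of P.

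The differential of [b,a] has the following terms, each with coefficient ±1:

- [b,a′], where a′ occurs in da;
- [b′,a], where b occurs in db′;
- $[b',a_{L,\xi}a]$, where $b'b_{L,\xi}=\pm b$ and $a_{L,\xi}a\ne0$.

Draw a in blue, and draw b backwards in red. A generator is then a family of n coloured upward strands, k of them blue. **Exactly one strand starts in each block**, and no two strands of the same colour end in the same block. The differential preserves the total multiplicity m.

On each interval, order the coloured endpoints by ≺ as follows: first the blue ones from bottom to top, then the red ones from top to bottom.

**Lemma 6.** Up to signs, the differential is the sum of the following *swaps*. Take strands p→α and q→β, with coloured ends α and β, such that p<q and α lies at or above q. The second strand may be resting, in which case q may be any such point of its block. Require that

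- β≺α, and
- no moving strand starts strictly between p and q and has its end strictly between β and α in the order ≺.

Replace the two strands by p→β and q→α. Each new strand takes the colour of its end.

*Proof.* For two blue ends this is an unblocked resolution. For two red ends it is the reverse of one.

The remaining case has α red and β blue, and it transfers the chord [p,q] from red to blue. The two products involved are nonzero unless a strand starting in (p,q) is blue and ends above β, or is red and ends above α. This is the stated condition. ∎

We will twice use the following observation. Suppose a complex splits as U⊕L as a graded group, and the component D:U→L of d is invertible. Define

$$H|_L=D^{-1},\qquad H|_U=0.\tag{5}$$

Then the complex equals U⊕dU, and H(du)=u for u∈U. Hence dH+Hd=1 and H²=0.

### 4.2 Multiplicity at least two

Suppose m≥2 somewhere. On an interval where this happens, let q be the lowest point with multiplicity at least 2 just above it. At most one strand starts at q. So every generator has a moving strand q→β and exactly one strand p→α passing through q. No other moving strand meets (p,q].

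Let U be spanned by the generators with β≺α, and L by those with α≺β. Swapping these two strands is always allowed on U, and it gives a bijection from the basis of U to that of L.

Every other swap takes a generator of U into U. This is clear if the swap involves neither strand. The other cases are:

- A swap of p→α with a strand starting below q. That strand rests in (p,q) or ends at p. Afterwards, the strand passing through q still ends at α.
- A swap of q→β with a strand starting above q. This makes β smaller in the order ≺.
- A swap of p→α with a strand starting above q. This replaces α by some α′≺α. Since q→β does not block the swap, we still have β≺α′.

Thus D is a signed bijection, and (5) contracts $K_m$.

### 4.3 Multiplicity at most one

Suppose m≤1. In this subsection we sum over all k, and recover k as the number of blue ends.

In a generator, the moving strands have disjoint interiors and cover the support of m. Every initial point is a start, and every terminal point is an end. A through point is either interior to a strand or *cut*, meaning that one strand ends there and another starts.

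The *state* of a generator at a block v records two things.

1. Where the strand of v starts. If s=1, it starts at the initial point. If s=0, it rests, or it starts at one of the t through points, which is then cut. The case s≥2 is impossible.
2. The colours of the ends in v. There are e+1−s such ends, counting a resting strand, and their colours must be distinct.

Any choice of states at all blocks comes from exactly one generator. To construct it, cut the support of m at the chosen points and colour each piece by its upper end.

Now consider a swap as in Lemma 6. Since m≤1, at least one of α and β lies at q. Among ends at or above q, the blue end at q is least and the red end at q is greatest. So there are three kinds of swap:

- A blue resting strand becomes a cut at a through point, with a blue end there.
- A cut with a red end becomes a red resting strand.
- A blue resting strand and a red end at a terminal point of the same block exchange colours.

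These swaps are never blocked, because no moving strand starts in (p,q). Each changes only the state at the block of q, and each is available whatever the other states are.

The states at v and the arrows between them therefore form a small complex $C_v$. The nonzero possibilities are as follows.

- **s=1.** There are no arrows. For e=0 there is one state. For e=1 there is one state of each colour. For e=2 there are two states, each with one blue end.
- **(s,e)=(0,0).** The blue part is $\mathbb Z\to\mathbb Z^t$, with one arrow to each cut. The red part is its transpose. Each has free homology of rank |t−1|.
- **(s,e)=(0,1).** The states are $\mathbf b_0,\dots,\mathbf b_t$ and $\mathbf r_0,\dots,\mathbf r_t$. Index 0 means resting, and index i≥1 means cut at the i-th through point. The letter gives the colour of that end, and the terminal point has the other colour. The arrows are
$$\mathbf b_0\to\mathbf r_0,\qquad\mathbf b_0\to\mathbf b_i,\qquad\mathbf r_i\to\mathbf r_0\qquad(1\le i\le t).$$
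The homology is zero for t=0, and free of rank 2(t−1) for t≥1.

In each case the graph of arrows is a forest. The complexes $K_m$ and $\bigotimes_vC_v$ both assign signs to the edges of the product of these forests. In both, every square anticommutes, because d²=0. The ratio of the two sign assignments is thus a 1-cocycle on a cube complex with contractible components, so it is a coboundary. Rescaling generators by signs gives

$$K_m\cong\bigotimes_vC_v,\tag{6}$$

up to parity shifts of summands.

### 4.4 Proof of Theorem 2

The case m≥2 was settled in §4.2. For m≤1, apply the Künneth formula to (6). If h(m)=0, some factor is contractible.

Suppose h(m)≠0. There are n ends in total, and δ=δ(m) blocks have no end. So δ blocks have two ends, one of each colour, and n−2δ blocks have one end. Exactly k−δ of these last blocks must be blue. This gives the stated rank.

For an arc diagram s+e+t≤2, so $h_v\neq0$ rules out two ends. Hence h(m)≠0 exactly when every block has (s,e,t) equal to (0,0,0), (1,1,0) or (0,0,2). In that case h(m)=1 and δ(m)=0.

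This condition says that the multiplicity just below each point equals the multiplicity just above its partner. Equivalently, m is constant on each component of the surgered 1-manifold. Since m vanishes near the ends of the intervals, it is the sum of a subset of the c circles. ∎

### 4.5 Jump cycles

**Lemma 7.** If Z has no jump cycle, then h(m)=0 for every nonzero m≤1. If Z has a jump cycle, then some nonzero m≤1 has h(m)=1 and δ(m)=0.

*Proof.* Suppose m≠0 and h(m)≠0. Take a segment in the support of m, with upper end p in block v. By the table, v contains an initial point or at least two through points. Either way, some segment of the support starts at a point of v other than p. Repeating this step produces a jump cycle.

Conversely, take a shortest jump cycle $\sigma_1,\dots,\sigma_r$. Its segments are distinct. Let m be their sum. Write $p_i$ for the upper end of $\sigma_i$ and $q_i$ for the lower end of $\sigma_{i+1}$.

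Suppose jumps i≠l occur in the same block. Then $p_i=q_l$, since otherwise $\sigma_{l+1},\dots,\sigma_i$ would be a shorter jump cycle. The points $q_l$ are distinct, so each block contains at most two jumps. A block with zero, one or two jumps has (s,e,t) equal to (0,0,0), (1,1,0) or (0,0,2), respectively. ∎

## 5. Proof of Theorem 1

The lifts were constructed in §§2–3. Let $A_+$ and $B_+$ be the nilpotent ideals of positive multiplicity.

For a right $A_\infty$-bimodule M, the product $M\boxtimes_BP$ is formed as usual: feed the B-components of the iterates of Ω into M, and multiply the A-components. Nilpotence makes the sums finite. The operation preserves morphisms and homotopies, and it equals $M\otimes_BP$ when M is a dg bimodule. The same holds with A and B exchanged.

Filter P by B-multiplicity. Each quotient is a sum of modules $A\iota_I$ tensored with finite complexes of free abelian groups. Hence P is homotopically projective over A, and likewise over B. Tensoring with P and mapping out of P therefore compute derived functors, also after extension of scalars.

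### (1) implies (2)

**The contraction.** The summand $K_0$ has basis $y_I=[\iota_{I^c},\iota_I]$ and zero differential. Let $\mathsf i:K_0\to K$ be the inclusion and $\mathsf p:K\to K_0$ the projection. Define H to be zero on $K_0$, and use §4.2 where m≥2 somewhere.

For any other m with $K_m\ne0$, Lemma 7 gives a block with $h_v=0$. Take the first such block. Its type (s,e,t) is (0,0,1), (0,1,0) or (0,1,1). Let U be spanned by the generators whose state at v is the source of an arrow, and L by those whose state is a target. Swaps at other blocks preserve U and L. So D consists of the arrows of $C_v$, with signs, and is invertible. Define H by (5).

Concretely, H reverses the local arrow in the first two types. In the third, it sends $\mathbf r_0\mapsto\pm\mathbf r_1$ and $\mathbf b_1\mapsto\pm\mathbf b_0\pm\mathbf r_1$, with signs given by $D^{-1}$.

These maps preserve idempotents and satisfy

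$$\mathsf{pi}=1,\qquad 1-\mathsf{ip}=dH+Hd,\qquad H^2=0,\qquad H\mathsf i=0,\qquad\mathsf pH=0.$$

Here and below, linear operators are composed in the usual order.

**The bimodule.** Let T be the tensor product of the reduced bar coalgebras of A and B. The bimodule structure of K is encoded by the differential $d_K+d_T+\mu$ on K⊗T. The tensor product is over the idempotents, and μ lets the first letter of either bar word act on K.

The homological perturbation lemma [C] applies to the contraction above, because μ shortens words. It says that

$$d_T+\sum_{r\ge0}(-1)^r\,\mathsf p\,\mu(H\mu)^r\,\mathsf i\tag{7}$$

is a differential on $K_0\otimes T$, and that

$$\mathsf i_\infty=\sum_{r\ge0}(-H\mu)^r\mathsf i,\qquad\mathsf p_\infty=\sum_{r\ge0}\mathsf p(-\mu H)^r$$

are inverse homotopy equivalences. The maps μ, H, $\mathsf i$ and $\mathsf p$ are T-comodule maps. So (7) defines a strictly unital rank-one $A_\infty$-bimodule N, homotopy equivalent to K.

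Explicitly, an operation of N is the signed sum of the terms

$$\mathsf p\big(H(\cdots H(H(y_Iz_1)z_2)\cdots)z_r\big)$$

over all shuffles $z_1,\dots,z_r$ of its A-inputs and B-inputs.

**The isomorphisms.** Evaluation, and the action of B on P, give maps of dg bimodules

$$\mathrm{ev}:K\otimes_BP\to A,\qquad \mathrm{coev}:B\to\mathrm{End}_A(P)\cong K\otimes_AP.$$

Consider the closed morphisms of type DA bimodules

$$\mathrm{ev}\circ(\mathsf i_\infty\boxtimes1):N\boxtimes_BP\to\mathbb I_A,\qquad(\mathsf p_\infty\boxtimes1)\circ\mathrm{coev}:\mathbb I_B\to N\boxtimes_AP.$$

We compute their components with no algebra inputs.

Since $y_IB_+=0$, every higher component of $\mathsf i_\infty$ with only B-inputs vanishes. So the first morphism sends $y_I\otimes x_I$ to $\pm\iota_I$.

Since $\mathsf p(KA_+)=0$, every higher component of $\mathsf p_\infty$ with only A-inputs vanishes. Also $\mathrm{coev}(1)=\sum_{I,b}\pm[b,\iota_I]\otimes bx_I$, and $\mathsf p$ keeps only the terms in which b is an idempotent. So the second morphism sends $\iota_{I^c}$ to $\pm y_I\otimes x_I$.

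Both components are bijective. A closed $A_\infty$-morphism with bijective first component is an isomorphism, whose inverse is found by induction on the number of inputs. This proves (2).

### (2) implies (3)

Extend scalars to 𝕜. Use the bar construction to replace N by a homotopy equivalent dg bimodule N′. Then $N'\otimes_BP\simeq A$ and $N'\otimes_AP\simeq B$ in the derived categories of bimodules. Hence $N'\otimes^L_A-$ is inverse to $-\otimes_BP$.

### (3) implies (1)

Work over 𝕜. The functor sends B to P. It sends $B/B_+$ to A, up to parity shifts of the summands $A\iota_I$. Full faithfulness therefore gives an isomorphism of 𝕜-modules

$$H(K\otimes\Bbbk)\cong H\,\mathrm{RHom}_B(B,B/B_+)\cong\Bbbk^{\binom nk}.$$

If Z had a jump cycle, Theorem 2 and Lemma 7 would make the left side free of strictly larger rank.

### The Koszul dual

Assume (1). The filtration by red multiplicity shows that K is homotopically projective over A. Thus $\mathsf p:K\to K_0$ resolves the augmentation module, whose summands carry the parities $\epsilon_I$.

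The action of B gives a dg algebra map $B^{op}\to\mathrm{End}_A(K)$. Compose it with the quasi-isomorphism $\mathrm{End}_A(K)\to\mathrm{Hom}_A(K,K_0)$. The composite sends a basis element b to ± the map dual to $[b,\iota_I]$, so it is bijective. Hence $\mathrm{RHom}_A(K_0,K_0)\simeq B^{op}$. ∎

## 6. Proof of Theorem 3

The split circle has points 1,…,4g and blocks {4j+1,4j+3} and {4j+2,4j+4}. Name each block by its lower point. Suppose a lift Λ and a solution of (1) in $\Lambda\otimes\Lambda^{op}$ exist.

### Reduction to genus two

Let X={9,13,…} and Y={10,14,…}, each with g−2 blocks. Let $\Lambda_X$ be spanned by the diagrams whose moving strands lie in [1,8] and whose idempotents have the form I∪X, with I⊂{1,2,5,6}. Define $\Lambda_Y$ likewise. Both are lifts of the genus-two algebra. The corresponding terms of Ω solve (1) in $\Lambda_X\otimes\Lambda_Y^{op}$.

Let $z_I:I\cup X\to I\cup Y$ be the closed basis element with moving strands [4j+1,4j+2] for 2≤j<g. For a basis element a:I∪X→J∪X of $\Lambda_X$, define $\Phi(a)\in\Lambda_Y$ by $az_J=z_I\Phi(a)$.

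The map Φ is multiplicative and preserves basis elements up to units. It changes parity by $|z_I|+|z_J|$, and it satisfies $d\Phi(a)=(-1)^{|z_I|}\Phi(da)$. So it identifies $\Lambda_Y$ with $\Lambda_X$ up to parity shifts of objects. Such shifts are absorbed in the $\epsilon_I$ and in the signs of the coefficients of Ω. We may therefore assume g=2.

### Two relations

For a one-chord basis element e:I→J, let $\bar e:J^c\to I^c$ be the basis element with the same chord. Then $\Omega=\sum_e\lambda_e\,e\otimes\bar e$. Put

$$\rho(e)=\lambda_e/\lambda_{\bar e},\qquad\pi(e)=|e|+|\bar e|=1+\epsilon_I+\epsilon_J.$$

With products on the right taken in Λ, the sign rule gives

$$(e\otimes\bar e)(f\otimes\bar f)=(-1)^{|\bar e|\pi(f)}\,ef\otimes\bar f\bar e.$$

*Squares.* Let e:I→L and f:L→$I^c$ have nested chords. The other path around the square is $\bar f\bar e$, a unit multiple of ef. Hence π(e)=π(f). The two terms cancel in (1), which gives

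$$\rho(e)\rho(f)=(-1)^{1+\pi(e)(|e|+|f|+1)}.\tag{8}$$

*Triangles.* Let e:I→L and h:L→J have chords [p,q] and [q,r], with p,q,r in distinct blocks. Let E:I→J have chord [p,r]. Then eh=uE for a unit u, and $d\bar E$ contains $u'\bar h\bar e$ for a unit u′. Equation (1), starting at I and at $J^c$ respectively, gives

$$(-1)^{|\bar e|\pi(h)}u\lambda_e\lambda_h=-(-1)^{\epsilon_I+|E|}u'\lambda_E,\qquad(-1)^{|h|\pi(e)}u\lambda_{\bar e}\lambda_{\bar h}=-(-1)^{\epsilon_{J^c}}u'\lambda_{\bar E}.$$

Dividing one by the other, we get

$$\rho(E)=(-1)^{|\bar e|\pi(h)+|h|\pi(e)+|E|+\epsilon_I+\epsilon_{J^c}}\rho(e)\rho(h).\tag{9}$$

### The contradiction

Take the following elements.

| Element | Chord | Idempotents |
|---|---|---|
| E | [3,6] | {1,2}→{2,6} |
| F | [2,5] | {2,6}→{5,6} |
| e | [3,5] | {1,2}→{2,5} |
| f | [2,6] | {2,5}→{5,6} |
| h | [5,6] | {2,5}→{2,6} |

Put x=|e|, y=|h|, z=|F| and w=x+y+z. Then |E|=x+y. Also |f|=y+z+1, because hF occurs in df. Put α=π(e)=π(f) and β=π(E)=π(F). The last equality holds because π depends only on idempotents, and [1,6], [2,5] form a square. Finally, γ:=π(h)=1+α+β.

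We compute ρ(E)ρ(F) in two ways.

First apply (8) along {1,2}→{2,6}→{5,6} to the nested pairs

$$([1,6],[2,5]),\qquad([3,6],[4,5]),\qquad([1,6],[4,5]).$$

Multiplying the first two relations and dividing by the third gives

$$\rho(E)\rho(F)=(-1)^{1+\beta(w+1)}.\tag{10}$$

Next, (8) gives $\rho(e)\rho(f)=(-1)^{1+\alpha w}$. Apply (9) to the triangles (e,h,E) and $(\bar F,\bar h,\bar f)$. The exponents are

$$S_1=(x+\alpha)\gamma+y\alpha+(x+y)+(1+\beta),$$

$$S_2=z\gamma+(y+\gamma)\beta+(y+z+1+\alpha)+(1+\alpha).$$

Modulo 2, their sum is (α+β)w+β+1. Since barring an element inverts ρ, multiplying the two triangle relations gives

$$\rho(E)\rho(F)=(-1)^{S_1+S_2}\rho(e)\rho(f)=(-1)^{\beta(w+1)}.$$

Together with (10), this forces 2=0 in 𝕜. ∎
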